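\documentclass[prd,aps,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\begin{document}

\title{Constructing the canonical harmonic coordinates of stationary axisymmetric spacetimes to all post-Minkowskian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the canonical harmonic coordinates of the multipolar post-Minkowskian (MPM) formalism for every asymptotically flat, stationary and axisymmetric vacuum or electrovacuum spacetime. To all post-Minkowskian (PM) orders they follow from the Weyl--Papapetrou coordinates by rescaling the cylindrical radius alone. The scale factor solves one linear equation and is given by an explicit convergent series. This extends the recent all-order results for the Kerr and Reissner--Nordstr\"om metrics to general axisymmetric multipoles. For the Kerr--Newman solution we obtain the canonical metric, potential and moments in closed form. We then study how much of a rotating black hole this metric describes. The canonical chart ends on a sphere outside the horizon, which it collapses onto a segment of the axis. The PM series converges outside an explicit spheroid for every spin. For Kerr we find its boundary of convergence exactly on the axis, and at all other latitudes to leading order for slow rotation. Unlike the series in Jiang--Lin coordinates, it diverges on part of the exterior for every nonzero spin. The exact boundary off the axis at finite spin remains open.
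\end{abstract}

\maketitle

\section{Introduction}

Outside an isolated source, the multipolar post-Minkowskian (MPM) formalism~\cite{Thorne,BD,Blanchet} solves the Einstein equations in harmonic coordinates as a series for $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}$. The harmonic condition leaves infinitely many choices of coordinates, labelled by four families of gauge moments. Setting these to zero selects the canonical coordinates, in which the metric depends only on the mass and current moments $\mathrm M_L,\mathrm S_L$. Since this choice is defined by a nonlinear iteration, finding it for a given exact solution is a problem in its own right.

Xing, He and Cao~\cite{XHC1} computed the canonical Kerr metric to the fourth post-Minkowskian (4PM) order, in agreement with Damgaard et al.~\cite{DamgaardKerr}. Sadu and Vanhove~\cite{SV} and Xing, He and Cao~\cite{XHC2} then proved that, to all orders, the canonical chart of Kerr is a harmonic chart written down earlier in~\cite{Ruiz,Zang}. Chen and Lee~\cite{CL} solved the iteration for Reissner--Nordstr\"om, found where their series converges, and named Kerr--Newman as the next case. For general stationary multipoles the recursion has been carried out explicitly to 2PM order~\cite{DamgaardStar}.

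In this paper we solve the problem for the whole class of stationary axisymmetric electrovacuum spacetimes (Theorem~\ref{main}). The time, the azimuth and the axial coordinate of Weyl and Papapetrou are already canonical. The cylindrical radius has to be multiplied by a function $N$, which we give as a convergent series. For Kerr--Newman this series has a closed form (Theorem~\ref{KN}).

The all-order proofs in~\cite{SV,XHC2} identify the coefficients of the PM series of Kerr. To our knowledge it has not been determined where that series converges. We find the domain of the canonical chart (Proposition~\ref{domain}), and we prove convergence and divergence results, which are sharp on the axis and for slow rotation (Theorem~\ref{conv}).

Several ingredients come from earlier work. The idea of recognizing the canonical metric by the absence of homogeneous terms, using parity and a count of angular degrees, is that of~\cite{SV,XHC2}. The harmonicity of Weyl's $t$ and $z$ is classical, and harmonic coordinates for static Weyl metrics have been computed to finite order in~\cite{ABMMR,HMR}. The complex radial solution for Kerr--Newman is due to Cook and Scheel~\cite{CS}. The oscillation of its real part near the Kerr horizon was noticed in~\cite{Zang,XHC2}.

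Section~II recalls the stationary MPM iteration and gives a criterion for a solution to be canonical. Section~III constructs the canonical coordinates in the general case. Section~IV treats Kerr--Newman. Section~V studies the convergence of the PM series and compares it with the series in Jiang--Lin coordinates. Section~VI summarizes the results.

We use signature $(-,+,+,+)$, $x^0=ct$ and Gaussian units. The flat Laplacian is $\nabla^2$, and $\mathfrak g^{\mu\nu}=\eta^{\mu\nu}+h^{\mu\nu}$.

\section{MPM formalism of stationary solutions}

Let $\mathcal A_\mu=\sqrt G A_\mu/c^2$ be the dimensionless electromagnetic potential, and write $\mathcal H=(h^{\mu\nu},\mathcal A_\mu)$. In harmonic coordinates $(cT,\bm X)$ the stationary Einstein--Maxwell equations are
\begin{align}\label{field}
\nabla^2\mathcal H=\Lambda(\mathcal H),\qquad
\operatorname{div}\mathcal H\equiv(\partial_jh^{\mu j},\partial_j\mathcal A_j)=0 .
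\end{align}
The source $\Lambda$ is a power series in the fields and their derivatives. Each term is at least quadratic and contains two derivatives. The potentials used below have an azimuthal, axisymmetric spatial part, so they satisfy both the flat and the covariant Lorenz condition.

With $r=|\bm X|$ and $\bm n=\bm X/r$, the canonical linear field $\mathcal H_1$ is
\begin{align}\label{linear}
h^{00}_1=-\frac{4G}{c^2}\sum_{l\ge0}\frac{(-1)^l}{l!}\mathrm M_L\partial_L\frac1r,\qquad
h^{0i}_1=\frac{4G}{c^3}\sum_{l\ge1}\frac{(-1)^l\,l}{(l+1)!}\,\varepsilon_{iab}\mathrm S_{bL-1}\partial_{aL-1}\frac1r,\qquad
h^{ij}_1=0 .
\end{align}
The components $\mathcal A_0$ and $\mathcal A_i$ have the same form as $h_1^{00}$ and $h_1^{0i}$, with electric and magnetic moments. For axisymmetric moments these two forms are, respectively, arbitrary combinations of
\begin{align}\label{axi}
\frac{P_l(n_3)}{r^{l+1}}\qquad\text{and}\qquad
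\frac{P_l'(n_3)}{r^{l+1}}(\bm e_z\times\bm n)^i .
\end{align}

The canonical solution is the formal sum $\mathcal H_{\rm can}=\sum_{n\ge1}\mathcal H_n$, where $\mathcal H_n$ has degree $n$ in the moments and
\begin{align}\label{recursion}
\mathcal H_n=\mathcal I\Lambda_n+\mathcal V(\operatorname{div}\mathcal I\Lambda_n),\qquad n\ge2 .
\end{align}
Here $\Lambda_n$ is the part of $\Lambda(\mathcal H_{\rm can})$ of degree $n$. The operator $\mathcal I$ is the finite-part inverse Laplacian. It inverts
\begin{align}\label{lap}
\nabla^2\frac{n_{\langle L\rangle}}{r^k}=(k+l)(k-l-1)\frac{n_{\langle L\rangle}}{r^{k+2}}
\end{align}
by division when $k\ne l+1$, and produces a logarithm when $k=l+1$. The linear operator $\mathcal V$ supplies the homogeneous solution that restores the gauge condition~\cite{Blanchet}. It turns a term of order $r^{-k-1}$ into one of order $r^{-k}$, and any linear rule of this kind may be used for the Maxwell field. In vacuum $\mathcal H_n=G^nh_{{\rm can}(n)}$. Since $\mathcal H_n=O(r^{-n})$ up to logarithms, each power of $1/r$ in $\mathcal H_{\rm can}$ receives finitely many contributions.

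Let $\Pi$ be the projection that keeps the homogeneous terms $n_{\langle L\rangle}/r^{l+1}$ of a series.

\begin{proposition}\label{criterion}
Let $\mathcal H$ be a series of terms $n_{\langle L\rangle}/r^k$, with $k\ge1$ and finitely many $l$ for each $k$, which solves \eqref{field}. If $\Pi\mathcal H$ is a canonical linear field $\mathcal H_1$, then $\mathcal H=\mathcal H_{\rm can}$ as series in $1/r$, with the moments of $\mathcal H_1$.
\end{proposition}

\begin{proof}
By \eqref{lap}, $\mathcal I\Lambda(\mathcal H)=\mathcal I\nabla^2\mathcal H=\mathcal H-\mathcal H_1$, and this is divergence free. Hence
\begin{align}
\mathcal H=\mathcal H_1+\mathcal I\Lambda(\mathcal H)+\mathcal V\bigl(\operatorname{div}\mathcal I\Lambda(\mathcal H)\bigr).
\end{align}
Summing \eqref{recursion} shows that $\mathcal H_{\rm can}$ obeys the same equation. If two solutions agree below order $r^{-k}$, their sources agree through order $r^{-k-2}$, and so the solutions agree at order $r^{-k}$. The claim follows by induction.
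\end{proof}

\section{Canonical coordinates of stationary axisymmetric spacetimes}

\subsection{Far field in Weyl--Papapetrou coordinates}

Consider a smooth electrovacuum field
\begin{align}\label{WP}
\mathrm ds^2=-f(\mathrm dx^0-\omega\,\mathrm d\varphi)^2
+f^{-1}\bigl[e^{2\gamma}(\mathrm d\rho^2+\mathrm dz^2)+\rho^2\mathrm d\varphi^2\bigr],\qquad
\mathcal A=\mathcal A_0\,\mathrm dx^0+\mathcal A_\varphi\,\mathrm d\varphi ,
\end{align}
defined for large $s=\sqrt{\rho^2+z^2}$, and put $v=z/s$. Write the Ernst potentials as $\mathcal E=(1-\xi)/(1+\xi)$ and $\Phi=\chi/(1+\xi)$, and let $\Theta=1-|\xi|^2+|\chi|^2$. In the flat space with cylindrical coordinates $(\rho,\varphi,z)$ they satisfy~\cite{Ernst,SA}
\begin{align}\label{Ernst}
\Theta\nabla^2u=-2(\bar\xi\nabla\xi-\bar\chi\nabla\chi)\cdot\nabla u,\qquad u=\xi,\chi .
\end{align}
The remaining field equations give $f=\Theta/|1+\xi|^2$, $\mathcal A_0=\pm\operatorname{Re}\Phi$, and quadratures whose radial components are
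\begin{subequations}\label{quad}
\begin{align}
s\partial_s\gamma&=\rho^2(K_{\rho\rho}-K_{zz})+2\rho zK_{\rho z},\label{quadg}\\
\partial_s\omega&=\pm(1-v^2)f^{-2}\operatorname{Im}(\partial_v\mathcal E+2\bar\Phi\,\partial_v\Phi),\label{quado}\\
\partial_s\mathcal A_\varphi+\omega\,\partial_s\mathcal A_0&=\pm(1-v^2)f^{-1}\partial_v\operatorname{Im}\Phi .\label{quadA}
\end{align}
\end{subequations}
Here
\begin{align}
K_{ab}=\Theta^{-2}\operatorname{Re}\bigl(\partial_a\xi\,\partial_b\bar\xi-\partial_a\chi\,\partial_b\bar\chi+k_a\bar k_b\bigr),\qquad
k_a=\xi\partial_a\chi-\chi\partial_a\xi .
\end{align}
The signs $\pm$ depend on conventions and play no role.

We call the field \emph{asymptotically flat} if $\xi,\chi=O(s^{-1})$, their gradients are $O(s^{-2})$, and $\gamma,\omega,\mathcal A_\varphi\to0$ at infinity. The last condition excludes conical defects, NUT charge and magnetic charge. Equatorial symmetry is not assumed.

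Let $\mathcal O$ be the ring of functions that are holomorphic in $(1/s,v)$ near $\{0\}\times[-1,1]$ and whose Taylor coefficients in $1/s$ are polynomials in $v$. We call a function \emph{even} or \emph{odd} according to its sign under $(s,v)\to(-s,-v)$. The functions $z$ and $\rho^2$ are even. The operators
\begin{align}
\partial_z=v\partial_s+\frac{1-v^2}{s}\partial_v,\qquad
\frac1\rho\partial_\rho=\frac1s\partial_s-\frac v{s^2}\partial_v
\end{align}
preserve $\mathcal O$ and parity.

\begin{proposition}\label{far}
For an asymptotically flat field, $f-1$, $\mathcal A_0$, $\omega/(1-v^2)$ and $\mathcal A_\varphi/(1-v^2)$ belong to $\mathcal O$ and are $O(s^{-1})$. The functions $\gamma$ and
\begin{align}\label{U}
U=\frac{e^{2\gamma}-1}{\rho^2}
\end{align}
are even elements of $\mathcal O$, with $\gamma=O(s^{-2})$ and $U=O(s^{-4})$.
\end{proposition}

\begin{proof}
Analyticity at infinity is familiar from the theory of multipole moments~\cite{BS,SA}, and here it has a short proof. Let $\bm y=\bm x/s^2$ be the inverted flat position vector, and write $u=|\bm y|\tilde u$ for $u=\xi,\chi$. Equation \eqref{Ernst} becomes
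\begin{align}
\bigl[1-|\bm y|^2(|\tilde\xi|^2-|\tilde\chi|^2)\bigr]\nabla_y^2\tilde u
=-2\bar{\tilde\xi}\,\mathcal B(\tilde\xi,\tilde u)+2\bar{\tilde\chi}\,\mathcal B(\tilde\chi,\tilde u),
\end{align}
where $\mathcal B(p,p')=|\bm y|^2\nabla p\cdot\nabla p'+\bm y\cdot\nabla(pp')+pp'$. By assumption $\tilde u$ and $|\bm y|\nabla_y\tilde u$ are bounded. Thus $\tilde u$ and its Laplacian are bounded on a punctured ball, and $\tilde u$ extends across $\bm y=0$ as a $C^{1,\alpha}$ function. Schauder estimates make it smooth. Smooth solutions of analytic elliptic systems are analytic~\cite{Morrey}. Being axisymmetric, $\tilde u$ is a convergent series in $|\bm y|^2=s^{-2}$ and $y_3=v/s$. So $\xi$ and $\chi$ are odd elements of $\mathcal O$, and their $1/s$ terms do not depend on $v$.

The claims for $f$ and $\mathcal A_0$ follow at once. The right-hand side of \eqref{quado} is $1-v^2$ times an element of $\mathcal O$ of order $s^{-2}$. Integrating from infinity gives the claim for $\omega$, and then \eqref{quadA} gives it for $\mathcal A_\varphi$.

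Every term of $K_{ab}$ has even degree in the odd potentials. Hence $K_{\rho\rho}-K_{zz}+2zK_{\rho z}/\rho$ is an even element of $\mathcal O$, of order $s^{-4}$. Integrating \eqref{quadg} shows that $\gamma/(1-v^2)$ is an even element of $\mathcal O$, of order $s^{-2}$. This gives the last claim.
\end{proof}

\subsection{Coordinate transformation to all PM orders}

On functions independent of $t$, the wave operator of \eqref{WP} is
\begin{align}
\Box_g=fe^{-2\gamma}\Bigl(\partial_\rho^2+\frac1\rho\partial_\rho+\partial_z^2+\frac{e^{2\gamma}}{\rho^2}\partial_\varphi^2\Bigr),
\end{align}
and also $\Box_gt=0$. Therefore the coordinates
\begin{align}\label{chart}
T=t,\qquad X+iY=N(\rho,z)\,\rho\,e^{i\varphi},\qquad Z=z
\end{align}
are harmonic if
\begin{align}\label{Neq}
\mathcal LN=UN,\qquad \mathcal L=\partial_\rho^2+\frac3\rho\partial_\rho+\partial_z^2 .
\end{align}
The operator $\mathcal L$ is the axisymmetric Laplacian in five dimensions. Let $c_l(v)=C_l^{(3/2)}(v)/C_l^{(3/2)}(1)$ be the normalized Gegenbauer polynomials. Then $\mathcal L(c_ls^{-k})=(k+l)(k-l-3)c_ls^{-k-2}$. For an even term $k-l$ is even, so $k-l-3$ cannot vanish. On even series we may therefore define
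\begin{align}\label{Linv}
\mathcal L^{-1}\frac{c_l(v)}{s^{k+2}}=\frac{c_l(v)}{(k+l)(k-l-3)\,s^k},\qquad k\ge1,
\end{align}
and set
\begin{align}\label{Nseries}
N=\sum_{p\ge0}N_p,\qquad N_0=1,\qquad N_p=\mathcal L^{-1}(UN_{p-1}).
\end{align}

\begin{theorem}\label{main}
For every asymptotically flat field \eqref{WP}, the series \eqref{Nseries} converges for large $s$. Its sum is the only even solution of \eqref{Neq} in $\mathcal O$ that tends to $1$. With this $N$, Eq.~\eqref{chart} gives the canonical harmonic coordinates: the $1/r$ expansions of $h^{\mu\nu}$ and $\mathcal A_\mu$ converge for large $r$ and equal the canonical MPM solution summed over all PM orders.
\end{theorem}

\begin{proof}
For $u=\sum u_{kl}c_l(v)s^{-k}$ put $\|u\|=\sum|u_{kl}|\epsilon^k\kappa^l$, with $\epsilon>0$ and $\kappa>1$. We use three classical facts~\cite{Szego,DLMF}. First, $c_lc_{l'}$ is a convex combination of the $c_j$ with $j\le l+l'$, so $\|uu'\|\le\|u\|\|u'\|$. Second, $c_l(\cos\vartheta)$ is a convex combination of the $\cos j\vartheta$ with $j\le l$. Hence $|c_l|\le\kappa^l$ for $|\operatorname{Im}\vartheta|\le\ln\kappa$, and a finite norm implies holomorphy near $\{0\}\times[-1,1]$. Third, the Gegenbauer coefficients of a function holomorphic near $[-1,1]$ decay geometrically. Together with Cauchy's estimate in $1/s$, this gives $\|s^2U\|<\infty$ for small $\epsilon$ and $\kappa-1$.

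By induction $N_p$ is even and $O(s^{-2p})$. The denominators in \eqref{Linv} have modulus at least $k\ge2p$, so
\begin{align}
\|N_p\|\le\frac{\|s^2U\|}{2p}\,\|N_{p-1}\|,\qquad
\|N\|\le\exp\bigl(\tfrac12\|s^2U\|\bigr).
\end{align}
Thus $N$ is an even element of $\mathcal O$ and solves \eqref{Neq}. Any even solution tending to $1$ satisfies $N=1+\mathcal L^{-1}(UN)$, which fixes it order by order.

The Jacobian of \eqref{chart} with respect to $(\rho,\varphi,z)$ is $\rho J$, where $J=N(N+\rho\,\partial_\rho N)$. The volume density in the new coordinates is therefore $e^{2\gamma}/(fJ)$. With $A,B=1,2$, transforming the inverse of \eqref{WP} gives
\begin{subequations}\label{gothic}
\begin{align}
\mathfrak g^{00}&=-\frac{e^{2\gamma}}J\Bigl(\frac1{f^2}-\frac{\omega^2}{\rho^2}\Bigr),\qquad
\mathfrak g^{0i}=\frac{e^{2\gamma}\omega}{\rho^2J}(\bm e_z\times\bm X)^i,\qquad
\mathcal A_i=\frac{\mathcal A_\varphi}{\rho^2N^2}(\bm e_z\times\bm X)^i,\\
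\mathfrak g^{33}&=\frac1J,\qquad
\mathfrak g^{3A}=\frac{\partial_zN}{NJ}X^A,\\
\mathfrak g^{AB}&=\frac{e^{2\gamma}N^2}J\delta^{AB}
+\frac1J\Bigl(\frac{2\partial_\rho N}{\rho N}+\frac{(\partial_\rho N)^2+(\partial_zN)^2}{N^2}-U\Bigr)X^AX^B .
\end{align}
\end{subequations}
By Proposition~\ref{far} all scalar coefficients here belong to $\mathcal O$, and those of $\mathfrak g^{ij}$ are even.

The new and old variables are related by
\begin{align}
(1/r,n_3)=(1/s,v)/S,\qquad S=\bigl[v^2+(1-v^2)N^2\bigr]^{1/2}=1+O(s^{-2}),
\end{align}
and $S$ is even. On $\{0\}\times[-1,1]$ this map and its differential are the identity, so it has a holomorphic inverse nearby. The inverse commutes with the reversal of both signs, and solving for it order by order gives polynomial coefficients. Hence $\mathcal O$ and parity are the same in either pair of variables. In particular, $\mathcal H$ has a convergent expansion of the type required in Proposition~\ref{criterion}.

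It remains to compute $\Pi\mathcal H$. Each term of $h^{ij}$ is a polynomial in $\bm X$ divided by an even power of $r$. Such a term contains only $n_{\langle L\rangle}/r^k$ with $k-l$ even, so $\Pi h^{ij}=0$. The components $h^{00}$ and $\mathcal A_0$ are axisymmetric scalars, and their projections have the first form in \eqref{axi}. The components $h^{0i}$ and $\mathcal A_i$ are axisymmetric scalars times $(\bm e_z\times\bm n)^i$. Expand these scalars in the $P_l'(n_3)$. The Cartesian components of $P_l'(n_3)\,\bm e_z\times\bm n$ are spherical harmonics of degree $l$, so these projections have the second form in \eqref{axi}. Thus $\Pi\mathcal H$ is a canonical linear field, and Proposition~\ref{criterion} applies.
\end{proof}

The canonical moments are the coefficients of $\Pi\mathcal H$. In vacuum, with the origin at the center of mass, G\"ursel's theorem~\cite{Gursel} identifies them with the Geroch--Hansen moments up to normalization. Note that $N$ depends on the solution only through $\gamma$.

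As an example, take a vacuum field with axis data $\xi=m/z+ij/z^2+\xi_2/z^3+\cdots$, where $m$ and $j$ are real, and let $m_2=\operatorname{Re}\xi_2$. Equations \eqref{Ernst}, \eqref{quadg} and \eqref{Nseries} give
\begin{subequations}
\begin{align}
U&=-\frac{m^2}{s^4}-\frac{2m^4(3v^2-1)+j^2(9v^2-1)+3mm_2(5v^2-1)}{2s^6}+O(s^{-7}),\\
N&=1+\frac{m^2}{2s^2}+\frac{m^4(4v^2-1)+2j^2(3v^2-1)+2mm_2(5v^2-1)}{8s^4}+O(s^{-5}).
\end{align}
\end{subequations}
For the Curzon metric, $j=0$ and $m_2=-m^3/3$. The resulting $r/s$ agrees to this order with Eq.~(81) of~\cite{ABMMR} when the free constants there are set to zero.

\section{Canonical Kerr--Newman metric}

\subsection{Closed form and canonical moments}

Let $(ct,r_{\rm BL},\theta,\varphi)$ be Boyer--Lindquist coordinates, and define
\begin{gather}
m=\frac{GM}{c^2},\qquad q=\frac{\sqrt GQ}{c^2},\qquad \mu=m^2-q^2,\qquad R=r_{\rm BL}-m,\\
\Delta=R^2+a^2-\mu,\qquad \Sigma=r_{\rm BL}^2+a^2\cos^2\theta .
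\end{gather}
Then $\sqrt{-g}=\Sigma\sin\theta$, and
\begin{subequations}\label{KNinv}
\begin{align}
\Sigma g^{\mu\nu}\partial_\mu\partial_\nu&=-\frac{[(r_{\rm BL}^2+a^2)\partial_0+a\partial_\varphi]^2}{\Delta}
+\frac{(a\sin^2\theta\,\partial_0+\partial_\varphi)^2}{\sin^2\theta}+\Delta\partial_R^2+\partial_\theta^2,\\
\mathcal A&=-\frac{qr_{\rm BL}}\Sigma(\mathrm dx^0-a\sin^2\theta\,\mathrm d\varphi).
\end{align}
\end{subequations}
The function $F(R)\sin\theta\,e^{i\varphi}$ is harmonic if $(\Delta F')'+(a^2/\Delta-2)F=0$. Substitution shows that $(R+ia)\exp(-i\int_R^\infty a\,\mathrm dR/\Delta)$ is a solution~\cite{CS}. Its real part is
\begin{align}\label{FPsi}
F=\sqrt{R^2+a^2}\cos\Psi,\qquad
\Psi=\int_R^\infty\frac{a\mu\,\mathrm du}{(u^2+a^2)(u^2+a^2-\mu)} .
\end{align}

The Weyl coordinates are $\rho=\sqrt\Delta\sin\theta$ and $z=R\cos\theta$. The ratio $F/\sqrt\Delta$ is a power series in $R^{-2}$ with constant term $1$. The relation $s^2=R^2-(\mu-a^2)(1-z^2/R^2)$ shows that $R^{-2}$ is an even element of $\mathcal O$. By the uniqueness in Theorem~\ref{main}, $N=F/\sqrt\Delta$, and the canonical coordinates are
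\begin{align}\label{KNchart}
T=t,\qquad X+iY=F(R)\sin\theta\,e^{i\varphi},\qquad Z=R\cos\theta .
\end{align}
Their Jacobian with respect to $(R,\theta,\varphi)$ is $D\sin\theta$, where
\begin{align}\label{D}
D=F(RF'\sin^2\theta+F\cos^2\theta).
\end{align}
Let $\varrho=\sqrt{X^2+Y^2}$, and take spatial components in the flat orthonormal frame $(\bm e_\varrho,\bm e_\varphi,\bm e_z)$. The nonzero components are
\begin{subequations}\label{KNgothic}
\begin{align}
\mathfrak g^{00}&=-\frac1D\Bigl[\frac{(r_{\rm BL}^2+a^2)^2}\Delta-a^2\sin^2\theta\Bigr],&
\mathfrak g^{0i}&=-\frac{a(2mr_{\rm BL}-q^2)}{D\Delta}(\bm e_z\times\bm X)^i,\\
\mathfrak g^{\varrho\varrho}&=\frac{\Delta F'^2\sin^2\theta+F^2\cos^2\theta}D,&
\mathfrak g^{\varrho3}&=\frac{(\Delta F'-RF)\sin\theta\cos\theta}D,\\
\mathfrak g^{33}&=\frac{\Delta\cos^2\theta+R^2\sin^2\theta}D,&
\mathfrak g^{\varphi\varphi}&=\frac{F^2(\Delta-a^2\sin^2\theta)}{D\Delta},\\
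\mathcal A_0&=-\frac{qr_{\rm BL}}\Sigma,&
\mathcal A_i&=\frac{aqr_{\rm BL}}{\Sigma F^2}(\bm e_z\times\bm X)^i .
\end{align}
\end{subequations}

\begin{theorem}\label{KN}
At each order in $m$ and $q$, the field \eqref{KNgothic} is the canonical solution whose nonzero gravitational moments are
\begin{align}\label{moments}
\mathrm M_L=(-1)^{l/2}Ma^l(\bm e_z)_{\langle L\rangle}\quad(l\text{ even}),\qquad
\mathrm S_L=(-1)^{(l-1)/2}\frac{l+1}{2l}Mca^l(\bm e_z)_{\langle L\rangle}\quad(l\text{ odd}),
\end{align}
and whose linear potential is $\mathcal A_0=(q/4m)h_1^{00}$, $\mathcal A_i=-(q/2m)h_1^{0i}$. No logarithm and no correction $\mathcal V$ occurs at any order. The components $h^{ij}$ depend on $m$ and $q$ only through $m^2-q^2$.
\end{theorem}

\begin{proof}
By \eqref{FPsi}, $F^2=R^2+a^2B$, where $B$ is a power series in $a^2/R^2$ and $\mu/R^2$. Consequently
\begin{align}
r^2=R^2+a^2B\Bigl(1-\frac{Z^2}{R^2}\Bigr),\qquad
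D=RFF'+\Bigl(B-\frac{RB'}2\Bigr)\frac{a^2Z^2}{R^2}.
\end{align}
So $R/r$ and $D/r^2$ are power series in $m/r$, $q/r$, $a^2/r^2$ and $a^2Z^2/r^4$. The same holds for $h^{00}$, for $\mathcal A_0$, and for the coefficients of $a(\bm e_z\times\bm X)^i/r^2$ in $h^{0i}$ and $\mathcal A_i$. In these components, a term of degree $n$ in $(m,q)$ therefore contains only $n_{\langle L\rangle}/r^k$ with $k-l\ge n$. It follows that $\Pi$ keeps just the linear part.

To write this part, let $R_0(\bm X)\ge0$ be the flat spheroidal radius, defined by
\begin{align}\label{R0}
\frac{\varrho^2}{R_0^2+a^2}+\frac{Z^2}{R_0^2}=1,
\end{align}
and let $D_0=R_0^2+a^2Z^2/R_0^2$. Then
\begin{align}
h_1^{00}=-\frac{4mR_0}{D_0},\qquad
h_1^{0i}=-\frac{2amR_0}{D_0(R_0^2+a^2)}(\bm e_z\times\bm X)^i ,
\end{align}
and the linear potential is as stated. This is the linear field with the moments \eqref{moments}; see Sec.~IV\,A of~\cite{XHC1}.

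Theorem~\ref{main} now gives $\mathcal H=\mathcal H_{\rm can}$ for all $m$ and $q$. The moments are linear in $(m,q)$, so $\mathcal H_n$ is the part of \eqref{KNgothic} of degree $n$. It contains no logarithm. For $n\ge2$ it has no homogeneous term, so $\mathcal I\Lambda_n=\mathcal H_n$, which is divergence free. The last statement can be read off from \eqref{KNgothic}.
\end{proof}

For $q=0$ we recover the result of~\cite{SV,XHC2}, and for $a=0$ that of~\cite{CL}.

\subsection{Domain of the canonical chart}

Consider a rotating black hole, so that $a>0$ and $\mu\ge a^2$. Its horizon is at $R_+=\sqrt{\mu-a^2}$. The phase $\Psi$ decreases from $+\infty$ to $0$ on $(R_+,\infty)$. Hence there is a unique $R_*>R_+$ with $\Psi(R_*)=\pi/2$.

\begin{proposition}\label{domain}
The map \eqref{KNchart} is a diffeomorphism from the spatial region $R>R_*$ onto $\mathbb R^3$ minus the segment $\{\varrho=0,\ |Z|\le R_*\}$. It collapses the sphere $R=R_*$ onto that segment.
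\end{proposition}

\begin{proof}
For $R>R_*$ we have $0<\Psi<\pi/2$. Thus $F>0$ and
\begin{align}\label{Fprime}
F'=\frac1{\sqrt{R^2+a^2}}\Bigl(R\cos\Psi+\frac{a\mu}\Delta\sin\Psi\Bigr)>0 ,
\end{align}
which gives $D>0$. The sphere of constant $R$ is mapped onto the spheroid $\varrho^2/F^2+Z^2/R^2=1$. Its semi-axes increase strictly, from $(0,R_*)$ to infinity. So each point off the segment lies on exactly one such spheroid.
\end{proof}

For extremal Kerr, $x=m/R_*$ solves $x-\arctan x=\pi/2$, and the chart ends at $r_{\rm BL}\approx1.357m$. For slowly rotating Kerr, $R_*-R_+\simeq2m\exp(-2-\pi m/a)$.

\section{Convergence of the PM series and comparison to Jiang--Lin coordinates}

\subsection{Convergence in canonical coordinates}

Fix $a>0$ and a point $\bm X$ with $R_0>0$. Put $w=R^2$, $w_0=R_0^2$ and $\sigma=1-Z^2/w_0\in[0,1]$, so that $\varrho^2=\sigma(w_0+a^2)$. By \eqref{KNchart}, $w$ is determined by $\varrho^2=F^2(1-Z^2/w)$. This can be rearranged as
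\begin{align}\label{Kepler}
w-w_0=\frac{\sigma(w_0+a^2)\,w}{w+a^2(1-\sigma)}\tan^2\Psi .
\end{align}
The substitution $u^2+a^2=(w+a^2)/x^2$ in \eqref{FPsi} gives
\begin{align}\label{Psiint}
\Psi=a\int_0^1\frac{\mu x^2}{w+a^2-\mu x^2}\,\frac{\mathrm dx}{\sqrt{w+a^2-a^2x^2}} .
\end{align}

Near $\mu=0$, Eq.~\eqref{Kepler} has a holomorphic root with $w(0)=w_0$. By the \emph{PM series} we mean the Taylor series of $h^{\mu\nu}$ in $m$ and $q$ at fixed $\bm X$ and $a$. Its coefficients are the multipole sums of Theorem~\ref{KN}, continued analytically to all points with $R_0>0$. For Kerr it is the series $\sum_nG^nh_{{\rm can}(n)}^{\mu\nu}$.

We will use the identity
\begin{align}
\partial_w\bigl[F^2(1-Z^2/w)\bigr]=D/w .
\end{align}
It shows that $D\ne0$ at a simple root of \eqref{Kepler} with $F\neq0$. In \eqref{KNgothic} we have $\sin\theta=\varrho/F$ and $\cos\theta=Z/R$. Hence $h^{\mu\nu}$ is a polynomial in $m$ and $q$, with coefficients that are holomorphic in $\mu$ as long as the root stays simple and $w$, $F$, $\Delta$ do not vanish.

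For real $\mu\ge0$ and $\varrho,Z\ne0$, the monotonicity used in Proposition~\ref{domain} gives exactly one root with $R>0$, $\Delta>0$ and $0\le\Psi<\pi/2$, and this root is simple. It is the continuation of $w(\mu)$ along the real axis.

\begin{theorem}\label{conv}
(i) For Kerr--Newman with any $a>0$, the PM series converges absolutely to the exact metric wherever $\sqrt{m^2+q^2}\le\frac9{10}R_0$.

For Kerr with $0<a\le m$ the following also hold.

(ii) On the axis, the series converges if and only if $|Z|>R_*$.

(iii) If $0<|Z|<R_*$, the series diverges for all sufficiently small $\varrho$.

(iv) Let $\lambda_*\approx0.278$ be the root of $\lambda+\ln\lambda=-1$. Fix $0<\theta<\pi$ and $\lambda>0$, and consider the exterior point with this Boyer--Lindquist latitude at which
\begin{align}
\Delta=\lambda\,a^2\sin^2\theta\,\ln(m/a).
\end{align}
For all sufficiently small $a/m$, the series converges there to the exact metric if $\lambda>\lambda_*$, and diverges if $\lambda<\lambda_*$.
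\end{theorem}

\begin{proof}[Proof of (i)]
Let $b=\frac9{10}R_0$ and $\nu=b^2/(b^2+a^2)$. Take complex $\mu$ with $|\mu|\le b^2$, and $w$ in the disc $|w-w_0|\le0.19\,w_0$. Then $\operatorname{Re}w\ge b^2$, and \eqref{Psiint} gives
\begin{align}
|\Psi|\le\frac ab\sum_{k\ge1}\frac{\nu^k}{2k+1}
\le\frac ab\,\frac{2\nu}{5\sqrt{1-\nu}}=\frac25\sqrt\nu .
\end{align}
The second inequality holds coefficient by coefficient. For $k=1,2$ it reads $\frac13\le\frac25$ and $\frac15\le\frac15$. For $k\ge2$ the ratios of successive coefficients obey $\frac{2k+1}{2k+3}\le\frac{2k-1}{2k}$.

It follows that $|\tan\Psi|^2\le\nu\tan^2(2/5)<0.18\,\nu$. Also $|w|\le|w+a^2(1-\sigma)|$ and $(w_0+a^2)\nu\le w_0$. So the right-hand side of \eqref{Kepler} has modulus below $0.18\,w_0$. By Rouch\'e's theorem the disc contains exactly one root, which is simple. At this root $F\ne0$ and $|\Delta|\ge a^2$. Hence $h^{\mu\nu}$ is holomorphic near the closed polydisc with radii $|m|$ and $|q|$, on which $|\mu|\le b^2$. Its Taylor series therefore converges absolutely.
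\end{proof}

\begin{proof}[Proof of (ii)]
On the axis $w=Z^2$ and $D=F^2$. By \eqref{Psiint}, $\Psi$ is a power series in $\mu$ with positive coefficients, and $\Psi\to\infty$ as $\mu\uparrow Z^2+a^2$. Let $\mu_*<Z^2+a^2$ be the positive value at which $\Psi=\pi/2$. For $|\mu|<\mu_*$ we have $|\Psi|<\pi/2$, so all components are holomorphic. At $\mu_*$, the component $\mathfrak g^{33}=\Delta/F^2$ has a double pole. The series thus converges exactly when $m^2<\mu_*$, which is equivalent to $|Z|>R_*$.
\end{proof}

For the divergence statements we use the following observation. For Kerr, $\mathfrak g^{33}$ is a power series in $\mu$. If this series converges at $\mu=m^2$, then $\mathfrak g^{33}$ returns to its initial value after continuation along any loop in $|\mu|<m^2$.

\begin{proof}[Proof of (iii)]
Here $\mu_*<m^2$. At $(w,\mu)=(Z^2,\mu_*)$ we have $F=0$, $F_w>0$ and $F_\mu<0$. With the derivatives evaluated there, define $\beta>0$ by $\beta^3=Z^2F_w$, and introduce $\phi$ and $\tau$ through
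\begin{align}
F=\varrho^{2/3}\beta\phi,\qquad \mu=\mu_*+\varrho^{2/3}\beta\tau/F_\mu .
\end{align}
Insert $w-Z^2=\varrho^2w/F^2$ in the Taylor expansion of $F$, and use \eqref{D} and \eqref{KNgothic}. As $\varrho\to0$ this gives
\begin{align}
\phi-\phi^{-2}=\tau+O(\varrho^{2/3}),\qquad
\varrho^{4/3}\mathfrak g^{33}\to\frac{Z^2+a^2-\mu_*}{\beta^2}\,\frac{\phi}{\phi^3+2},
\end{align}
uniformly on compact sets that avoid $\phi=0$ and $\phi^3=-2$. At $\tau=0$ the physical root tends to $\phi=1$.

Move $\phi$ along the unit circle from $1$ to $e^{2\pi i/3}$. Then $\tau=\phi-\phi^{-2}$ describes a closed loop, along which the root is simple. For small $\varrho$ the loop lies in $|\mu|<m^2$, and the exact root follows the limiting one by the implicit function theorem. After the loop, the limit of $\varrho^{4/3}\mathfrak g^{33}$ has been multiplied by $e^{2\pi i/3}$. Hence the series diverges.
\end{proof}

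\begin{proof}[Proof of (iv)]
Choose units with $a=1$, so that $m\to\infty$. At the given point $\Psi=O(m^{-1}\ln m)$. The point therefore lies in the chart, $w_0/m^2\to1$ and $\sigma\to\sin^2\theta$. We now keep $\bm X$ fixed and let $\mu$ be complex. Define $\ell\sim\ln m$ by $\ell=\frac12\ln[4w_0/(\sigma\ell)]-1$, and put
\begin{align}
\Delta_0=w_0+1-\mu=\sigma\ell(\tau-\ell),\qquad \Delta=\sigma\ell\,e^\zeta .
\end{align}
Suppose that $|\Delta_0|\le2\ell^3$, $1\le|\Delta|\le5\ell^3$ and $|\operatorname{Im}\zeta|\le2\pi$. The closed form
\begin{align}
\Psi=\frac1{2\sqrt{\mu-1}}\ln\frac{(R+\sqrt{\mu-1})^2}\Delta-\arctan\frac1R
\end{align}
then gives $\sqrt{w_0}\,\Psi=\ell-\zeta/2+O(\ell^4/w_0)$. We have $w-w_0=\Delta-\Delta_0$ and $\zeta=O(\ln\ell)$, so \eqref{Kepler} becomes
\begin{align}\label{Wright}
e^\zeta+\zeta=\tau+\frac{\zeta^2}{4\ell}+o(1)=\tau+o(1),
\end{align}
uniformly in this range. At the physical value $\mu=m^2$ we have $e^\zeta\to\lambda$, and hence $\tau\to\lambda+\ln\lambda$.

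Fix a small $\delta>0$ and consider the disc
\begin{align}\label{disc}
|\mu|\le w_0+1+\sigma\ell^2+(1-\delta)\sigma\ell ,
\end{align}
in which $\operatorname{Re}\tau\ge-1+\delta$. We show that the root is simple and holomorphic throughout this disc, treating two overlapping parts.

First let $|\Delta_0|\le2\ell^3$. The function $e^\zeta+\zeta$ maps the strip $|\operatorname{Im}\zeta|<\pi$ conformally onto the plane cut along the two half-lines $x\pm i\pi$, $x\le-1$~\cite{CJ}. On the half-plane $\operatorname{Re}\tau'>-1$, the solution of $e^\zeta+\zeta=\tau'$ obeys $\lambda_*\le|e^\zeta|\le2|\tau'|+O(1)$, so \eqref{Wright} applies. Take $\tau'$ as the unknown. Rouch\'e's theorem on $|\tau'-\tau|=\delta/2$ gives a single simple root, and it satisfies $|w-w_0|\le2\ell^2$.

Next let $|\Delta_0|\ge\ell^3$. In the disc \eqref{disc} we have $\operatorname{Re}\Delta_0\ge-2\ell^2$, and therefore $|\arg\Delta_0|\le2\pi/3$. Also $w_0+1-\mu x^2=x^2\Delta_0+(1-x^2)(w_0+1)$. For any fixed $K$, for $|w-w_0|\le K\ell^2$ and for large $m$, it follows that
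\begin{align}
|w+1-\mu x^2|\ge\tfrac14\bigl[x^2\ell^3+(1-x^2)w_0\bigr],\qquad 0\le x\le1 .
\end{align}
Then \eqref{Psiint} gives $|\Psi|\le C\ell/\sqrt{w_0}$, with $C$ independent of $K$. Choose $K>2+2C^2$. Rouch\'e's theorem applied to \eqref{Kepler} again gives a single simple root, equal to $w_0$ at $\mu=0$.

On the overlap, both constructions use the principal branch of $\Psi$, so the two roots coincide by uniqueness. In both parts $w$, $F$ and $\Delta$ are nonzero. Thus the metric is holomorphic in $\mu$ on \eqref{disc}. If $\lambda>\lambda_*$, this disc contains $m^2$ for small $\delta$, which proves convergence.

Now let $\lambda<\lambda_*$. For bounded $\tau$ we have $|\mu|=\operatorname{Re}\mu+o(1)$. The disc $|\mu|<m^2$ therefore contains a fixed neighborhood of the segment from $\tau=0$ to $\tau_c=-1+i\pi$. The function $e^\zeta+\zeta$ has a nondegenerate critical point at $\zeta=i\pi$, with value $\tau_c$. A small loop around $\tau_c$ exchanges the two nearby roots, one of which is the continuation of the real root at $\tau=0$. For large $m$ the exact root follows this continuation. Equations \eqref{Fprime}, \eqref{D} and \eqref{KNgothic} give
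\begin{align}
F'=1+\frac{e^{-\zeta}}\sigma+o(1),\qquad
\frac D{w_0}=1+e^{-\zeta}+o(1),\qquad
\mathfrak g^{33}=\frac\sigma{1+e^{-\zeta}}+o(1).
\end{align}
So $\mathfrak g^{33}$ has different values at the two roots, and the series diverges.
\end{proof}

Since $R_*/m\to1$ as $a/m\to0$, part (ii) shows that the constant $9/10$ in (i) cannot be replaced by any number larger than $1$. Part (iv) says that, away from the axis, the series diverges in a layer above the horizon $r_+$ of thickness
\begin{align}
r_{\rm BL}-r_+\simeq\lambda_*\frac{a^2\sin^2\theta}{2m}\ln\frac ma .
\end{align}
This is much thicker than the exponentially thin layer that the chart omits.

\subsection{Comparison to Jiang--Lin coordinates}

The Jiang--Lin coordinates of Kerr~\cite{CS,JL} use the full complex radial solution,
\begin{align}
X_{\rm JL}+iY_{\rm JL}=\sqrt{R^2+a^2}\sin\theta\,e^{i(\varphi-\Psi)},\qquad Z_{\rm JL}=R\cos\theta .
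\end{align}
In this chart $R=R_0$ and the Jacobian is $D_0\sin\theta$, both independent of $m$. The phase enters the metric only through $\Psi'=-am^2/[(R^2+a^2)\Delta]$. By \eqref{KNinv}, every component of $\mathfrak g^{\mu\nu}_{\rm JL}$ is thus a rational function of $m$, with poles only at $\Delta=0$. The component $\mathfrak g^{00}_{\rm JL}$ does have such a pole. Hence the Jiang--Lin PM series converges exactly when $m^2<R_0^2+a^2$, which is the whole exterior of the black hole.

The Jiang--Lin metric has nonzero gauge moments~\cite{XHC1}. Theorem~\ref{conv} shows that removing them reduces the region in which the PM series converges.

\section{Summary and discussion}

We have obtained the canonical harmonic coordinates of every asymptotically flat, stationary and axisymmetric electrovacuum field. The nonlinear MPM iteration is replaced by the linear equation \eqref{Neq}, whose even solution is the convergent series \eqref{Nseries}. The only input is the Weyl--Papapetrou form of the metric, so the construction applies directly to families such as the Weyl and Tomimatsu--Sato solutions. For Kerr--Newman it yields the closed form \eqref{KNgothic}.

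For a rotating black hole, the canonical chart covers the region $r_{\rm BL}>m+R_*$ and ends outside the horizon. The PM series converges outside the spheroid $R_0=\frac{10}9\sqrt{m^2+q^2}$. For Kerr it converges on all of the axis covered by the chart, but for every nonzero spin it diverges at some off-axis points of the chart.

Two questions remain. We have not found the exact boundary of convergence off the axis at finite spin, which requires the nearest complex branch point of \eqref{Kepler}. Our construction also relies on axisymmetry, and it does not give the coordinate transformation for a general stationary field.

\end{document}
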